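\documentclass[12pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\red}{red}

\begin{document}

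\title{\textbf{Around a conjecture of Clark on abelian points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract.} In 2006, Clark conjectured that every elliptic curve over a number field $K$ is the Jacobian of a genus one curve with no point over the maximal abelian extension $K^{\ab}$. We prove this conjecture, for all nonzero abelian varieties and with the maximal nilpotent extension in place of $K^{\ab}$. It follows that a connected algebraic group over $K$ is linear if and only if all of its torsors have a point over $K^{\ab}$. When $K$ has a real place, and for elliptic curves without complex multiplication, we obtain torsors of every period over $K^{\ab}$. We then extend the main theorem to infinite finitely generated fields, supersingular abelian varieties excepted. Finally, we show that solvable extensions of bounded derived length do not suffice to split all torsors under abelian varieties.\par}

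\section*{Introduction}

In 2006, Clark \cite{Cla} undertook to determine which curves over a number field $K$ must have a point over the maximal abelian extension $K^{\ab}$. This field has cohomological dimension $1$, so it splits every torsor under a connected linear group. On the other hand, it has been known since the work of Frey \cite{Fre} that it is not pseudo-algebraically closed. Torsors under abelian varieties are the natural next case.

More precisely, call a point of a $K$-variety with values in $K^{\ab}$ an \emph{abelian point}. Clark constructs diagonal plane cubics over $\Q$ without abelian points and, for each number field $K$, a genus one curve with no point over $K^{\ab}$. The obstruction is local, and goes back to the description by Lang and Tate \cite{LT} of torsors under an abelian variety with good reduction. In these examples the Jacobian is chosen to suit the argument. Clark conjectures that it can be prescribed (Conjecture 12 of \cite{Cla}): \emph{for every number field $K$ and every elliptic curve $E$ over $K$, some torsor under $E$ has no abelian point.}

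Over the ground field itself, torsors of large period and index have been much studied: see \cite{LT}, \cite{CS} and \cite{CL}. A torsor of period $n$ is usually obtained by imposing ramification at places which split in the field of $n$-torsion points. At such places the completion contains the $n$-th roots of unity, so an abelian extension absorbs the ramification. In the opposite direction, \c{C}iperiani and Wiles \cite{CW} have found points over solvable extensions on a large class of genus one curves over $\Q$.

This article has five sections. In the first, we construct torsors without abelian points from a single Galois element satisfying an eigenvalue condition. In the second, we show that such elements always exist over number fields. Below, $L^{\nil}$ denotes the compositum of all finite nilpotent Galois extensions of $L$.

\begin{thmx}\emph{(Theorem \ref{main})}\label{A}\\
Let $A$ be a nonzero abelian variety over a number field $K$, and let $L$ be a finite extension of $K$. There is a set $\Sigma$ of prime numbers, of positive lower density, with the following property. For every $h\geq 1$ and every $n\geq 1$ whose prime factors lie in $\Sigma$, the group $H^1(K,A)$ has a subgroup isomorphic to $(\Z/n\Z)^h$ which injects into $H^1(L^{\nil},A)$.
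\end{thmx}

Clark's conjecture follows by taking $\dim A=1$ and $L=K$. We also deduce that a connected algebraic group over $K$ is linear if and only if all of its torsors have abelian points (Corollary \ref{linear}). In two cases, no restriction on the period is needed:

\begin{thmx}\emph{(Theorem \ref{period})}\\
With the same notation, assume that $L$ has a real place, or that $A$ is an elliptic curve without complex multiplication over $\overline{K}$. Then, for every $n\geq 1$, there is a $K$-torsor under $A$ whose period over $L^{\ab}$ is exactly $n$. If $\dim A=1$, its index over $L^{\ab}$ is also $n$.
\end{thmx}

The third section deals with finitely generated fields:

\begin{thmx}\emph{(Theorem \ref{fg})}\\
Theorem \ref{A} holds for every infinite finitely generated field $K$ and every finite separable extension $L$ of $K$, provided that $A$ is not supersingular when the characteristic is positive.
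\end{thmx}

Clark observes that his local examples all acquire points over a metabelian extension. In the fourth section, we use wild ramification to show that there is no bound of this kind in arbitrary dimension:

\begin{thmx}\emph{(Theorem \ref{solv})}\\
Let $A$ be a nonzero abelian variety over a number field $K$, and let $d\geq 1$. There is a torsor under a $K$-form of a power of $A$ which has no point over any solvable Galois extension of $K$ of derived length at most $d$.
\end{thmx}

The last section lists some questions which we do not settle. In particular, all of our obstructions are local, so they say nothing about everywhere locally trivial torsors.

\subsection*{Reminders}

For a field $K$, we fix a separable closure $K^s$ and write $G_K=\Gal(K^s/K)$. Separable algebraic extensions of $K$ are taken inside $K^s$. For a prime $\ell$ invertible in $K$, the cyclotomic character is denoted by $\chi_\ell:G_K\to\Z_\ell^\times$.

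Let $A$ be an abelian variety over $K$, with Tate module $T_\ell(A)$, and put $V_\ell(A)=T_\ell(A)\otimes\Q_\ell$. Torsors under $A$ are classified by $H^1(K,A)$. A torsor $X$ of class $\xi$ has a point over an extension $M$ if and only if the restriction $\xi_M\in H^1(M,A)$ vanishes. The \emph{period} of $X$ over $M$ is the order of $\xi_M$. Its \emph{index} over $M$ is the gcd of the degrees of the closed points of $X_M$.

Suppose that $K$ is the function field of a regular integral scheme $S$ of finite type over $\Z$, and that $A$ extends to an abelian scheme over $S$. Let $x\in S$ be a closed point with residue field $\F_q$, and let $\ell\nmid q$. A Frobenius element $\varphi\in G_K$ at $x$ satisfies $\chi_\ell(\varphi)=q$. By Weil's theorem, its characteristic polynomial on $V_\ell(A)$ has integer coefficients and does not depend on $\ell$, and its complex roots have absolute value $\sqrt q$. We call these roots the \emph{Frobenius eigenvalues} of $A$ at $x$. They are algebraic integers dividing $q$.

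\section{Discretely valued fields}

\subsection{The local obstruction}

Let $v:K^\times\to\Z$ be a surjective valuation on a field $K$, with uniformizer $\pi$. Fix an extension $\bar v$ of $v$ to $K^s$. Let $\bar\kappa$ be its residue field, and let $I\subseteq D\subseteq G_K$ be its inertia and decomposition groups.

Let $A$ be an abelian variety over $K$ which extends to an abelian scheme $\cA$ over the valuation ring of $v$. The reduction map $\red:A(K^s)\to\cA(\bar\kappa)$ is $I$-equivariant, and $I$ acts trivially on the target. Restricting cocycles to $I$ and reducing them therefore gives a \emph{residue map}
$$\partial:H^1(K,A)\longrightarrow H^1(I,\cA(\bar\kappa))=\Hom_{\mathrm{cont}}(I,\cA(\bar\kappa)).$$

\begin{lemma}\label{res}
Let $\xi\in H^1(K,A)$, and let $M/K$ be a separable algebraic extension. If $\xi_M=0$, then $\partial\xi$ vanishes on $I\cap G_M$.
\end{lemma}

\begin{proof}
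On $G_M$, a cocycle representing $\xi$ has the form $\tau\mapsto\tau Q-Q$ with $Q\in A(K^s)$. For $\tau\in I$, the points $\tau Q$ and $Q$ have the same reduction.
\end{proof}

Now let $\ell$ be a prime with $v(\ell)=0$, and let $n$ be a power of $\ell$. The field $(K^s)^I$ is strictly henselian with value group $\Z$. It contains $\mu_n$, and its units are $n$-th powers. Hence the tame character
$$t:I\to\mu_n,\qquad \tau\mapsto\tau(\pi^{1/n})/\pi^{1/n}$$
is a surjective homomorphism, independent of the chosen root. For $\tau\in I$, $g\in D$ and nonzero $a\in(K^s)^I$, it satisfies
\begin{equation}\label{tame}
\tau(a^{1/n})/a^{1/n}=t(\tau)^{\bar v(a)},\qquad t(g\tau g^{-1})=t(\tau)^{\chi_\ell(g)}.
\end{equation}

The next lemma is a version, for nilpotent extensions, of the obstruction used in \cite{LT} and \cite{Cla}.

\begin{lemma}\label{comm}
Let $L/K$ be a finite separable extension with $D\subseteq G_L$, and let $g\in D$. Let $\xi\in H^1(K,A)$ satisfy $\partial\xi=j\circ t$ for some $j\in\Hom(\mu_n,\cA(\bar\kappa))$. Suppose that $\xi_M=0$ for a finite Galois extension $M/L$ whose group is nilpotent of class at most $m$. Then:
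$$(\chi_\ell(g)-1)^m\, j=0.$$
\end{lemma}

\begin{proof}
Choose $\tau_0\in I$ such that $t(\tau_0)$ generates $\mu_n$, and set $\tau_{i+1}=g\tau_ig^{-1}\tau_i^{-1}$. These elements lie in $I$. Since $g$ and $\tau_0$ belong to $G_L$, the iterated commutator $\tau_m$ acts trivially on $M$. Lemma \ref{res} gives $j(t(\tau_m))=0$. By (\ref{tame}), we have $t(\tau_m)=t(\tau_0)^{(\chi_\ell(g)-1)^m}$.
\end{proof}

\subsection{Torsors with prescribed residues}

To apply Lemma \ref{comm}, we need the decomposition group to preserve a copy of $\mu_n$ inside $A[n]$ while acting nontrivially on it. This leads to the following definition.

\begin{definition}
Let $A$ be an abelian variety over a field $K$, and let $\ell$ be a prime invertible in $K$. An element $\sigma\in G_K$ is an \emph{$\ell$-witness} for $A$ if $\chi_\ell(\sigma)\neq 1$ and $\chi_\ell(\sigma)$ is an eigenvalue of $\sigma$ on $V_\ell(A)$. Its \emph{level} is the $\ell$-adic valuation of $\chi_\ell(\sigma)-1$.
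\end{definition}

\begin{definition}\label{enough}
We say that $K$ \emph{has enough valuations} if the following holds for every abelian variety $A/K$, every prime $\ell$ invertible in $K$, every finite Galois extension $N/K$ and every $s\in\Gal(N/K)$. There are infinitely many valuations $v:N^\times\to\Z$, with pairwise distinct restrictions to $K$, such that:
\begin{itemize}
\item[(i)] $v(K^\times)=\Z$, $v(\ell)=0$, and $A$ has good reduction at $v|_K$;
\item[(ii)] in $\Gal(N/K)$, the inertia group of $v$ is trivial and its decomposition group is $\langle s\rangle$.
\end{itemize}
\end{definition}

Number fields have enough valuations, by Chebotarev's theorem. In the next proof, the torsors are obtained by corestriction of Kummer classes, a device also used by Clark and Sharif \cite{CS}.

\begin{theorem}\label{constr}
Let $K$ be a field with enough valuations, $A$ an abelian variety over $K$, and $L/K$ a finite separable extension. Suppose that $G_L$ contains an $\ell$-witness $\sigma$ for $A$, of level $c$. Let $h\geq1$ and $n=\ell^k$ with $k>c$. Then there is a homomorphism
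$$\Phi:(\Z/n\Z)^h\longrightarrow H^1(K,A)$$
with the following property: if $M/L$ is a finite Galois extension, nilpotent of class at most $m$, and if $\Phi(a)_M=0$, then $\ell^{mc}a=0$.
\end{theorem}

\begin{proof}
Let $N/K$ be a finite Galois extension which contains $L$ and $\mu_n$, and over which the points of $A[n]$ are rational. Let $s$ be the image of $\sigma$ in $\Gamma=\Gal(N/K)$. The fixed field $K'$ of $s$ contains $L$.

Choose an eigenvector of $\sigma$ for the eigenvalue $\chi_\ell(\sigma)$ in $T_\ell(A)\setminus\ell T_\ell(A)$. Its image $P\in A[n]$ has order $n$ and satisfies $\sigma P=\chi_\ell(\sigma)P$. Sending a generator of $\mu_n$ to $P$ defines an injection
$$\iota:\mu_n\hookrightarrow A[n].$$
It is $G_{K'}$-equivariant, because $G_{K'}$ acts on both sides through $\langle s\rangle$. For $u\in K'^\times$, with Kummer class $\delta(u)\in H^1(K',\mu_n)$, put
$$z(u)=\Cor_{K'/K}\bigl(\iota_*\delta(u)\bigr)\in H^1(K,A[n]).$$
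Let $\xi(u)$ be the image of $z(u)$ in $H^1(K,A)$. It is killed by $n$.

We compute the restriction of $z(u)$ to $G_N$, which is a homomorphism $G_N\to A[n]$. For $b\in N^\times$, let $\kappa_b:G_N\to\mu_n$ be the character $\tau\mapsto\tau(b^{1/n})/b^{1/n}$. The conjugate of $\iota\circ\kappa_u$ by $\gamma\in\Gamma$ is $(\gamma\iota\gamma^{-1})\circ\kappa_{\gamma u}$. The double coset formula thus gives:
\begin{equation}\label{cor}
z(u)|_{G_N}=\sum_{\gamma\in\Gamma/\langle s\rangle}(\gamma\iota\gamma^{-1})\circ\kappa_{\gamma u}.
\end{equation}

Now choose valuations $v_1,\dots,v_h$ of $N$ as in Definition \ref{enough}, and extend them to $K^s$. Let $I_i$, $D_i$, $t_i$, $\red_i$ and $\partial_i$ be the associated objects. Condition (ii) shows that $I_i\subseteq G_N$ and that $D_i$ maps onto $\langle s\rangle$. In particular, $D_i\subseteq G_L$. By (\ref{tame}) and (\ref{cor}):
\begin{equation}\label{resform}
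\partial_i\xi(u)=\red_i\circ\Bigl(\sum_{\gamma\in\Gamma/\langle s\rangle}v_i(\gamma u)\,\gamma\iota\gamma^{-1}\Bigr)\circ t_i.
\end{equation}

Consider the valuations $w_{i,\gamma}:u\mapsto v_i(\gamma u)$ of $K'$. They all have value group $\Z$. We claim that $w_{i,\gamma}=w_{j,1}$ only if $i=j$ and $\gamma\in\langle s\rangle$. Restriction to $K$ gives $i=j$. The valuations $v_i\circ\gamma$ and $v_i$ then agree on $K'$, so they are conjugate under $\Gal(N/K')=\langle s\rangle$. Since $\langle s\rangle$ is the stabilizer of $v_i$, the claim follows.

By weak approximation, there is for each $j$ an element $u_j\in K'^\times$ on which $w_{j,1}$ takes the value $1$ and all the other valuations of this finite family vanish. Define
$$\Phi(a_1,\dots,a_h)=\sum_{j=1}^h a_j\,\xi(u_j).$$
Formula (\ref{resform}) becomes $\partial_i\Phi(a)=a_i\,(\red_i\circ\iota)\circ t_i$.

Suppose that $\Phi(a)_M=0$, with $M$ as in the statement. Let $g_i\in D_i$ be a lift of $s$. As $\mu_n\subseteq N$, we have $\chi_\ell(g_i)\equiv\chi_\ell(\sigma)\pmod n$. Since $k>c$, the $\ell$-adic valuation of $\chi_\ell(g_i)-1$ is $c$. Lemma \ref{comm} now gives
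$$\ell^{mc}a_i\,(\red_i\circ\iota)=0.$$
Reduction is injective on $A[n]$ because $v_i(\ell)=0$. Hence $\red_i\circ\iota$ has order $n$, and $\ell^{mc}a_i=0$ in $\Z/n\Z$.
\end{proof}

\section{Number fields}

\subsection{Problem and strategy}

It remains to find witnesses. If $L$ has a real place, complex conjugation is one. In general we use a single Frobenius element, so that no knowledge of the image of Galois is required. If $\alpha$ is a Frobenius eigenvalue at a place of norm $q$, we look for a prime $\ell$ and an exponent $e$ such that $\alpha^e\equiv q^e\not\equiv1$ modulo a prime above $\ell$. Kummer theory provides them as soon as $\alpha$ and $q$ are multiplicatively independent, as in the solution of the support problem by Corrales-Rodrig\'a\~nez and Schoof \cite{CRS}.

\subsection{Existence of witnesses}

\begin{proposition}\label{wit}
Let $S$ be a regular integral scheme of finite type over $\Z$, with function field $L$, and let $A$ be the generic fibre of an abelian scheme over $S$. Suppose that at some closed point $x$, with residue field $\F_q$, there is a Frobenius eigenvalue $\alpha$ such that $\alpha^2/q$ is not a root of unity. Then the primes $\ell$ for which $G_L$ contains an $\ell$-witness of level $0$ form a set of positive lower density.
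\end{proposition}

\begin{proof}
If $\alpha^aq^b=1$ with $a,b\in\Z$, then $a=-2b$ by comparing absolute values. The hypothesis then forces $b=0$. Therefore $\beta=\alpha/q$ and $q$ generate a free abelian subgroup $\Lambda$ of rank $2$ in $F^\times$, where $F=\Q(\alpha)$.

Let $\Lambda'$ be the group of elements of $F^\times$ having a positive power in $\Lambda$. Its elements are units away from $q$, so it is finitely generated, and $\Lambda'/\Lambda$ is finite. Fix a prime $r$ which does not divide the order of $\Lambda'/\Lambda$. Then $\beta$ and $q$ are linearly independent in $F^\times/F^{\times r}$. They remain so modulo $r$-th powers in $F'=F(\mu_r)$, as one sees by taking norms, since $[F':F]$ is prime to $r$. By Kummer theory,
$$\Gal\bigl(F'(\beta^{1/r},q^{1/r})/F'\bigr)\cong(\Z/r\Z)^2.$$

By Chebotarev's theorem, the primes $\lambda\nmid rq$ of $F'$ modulo which $\beta$ is an $r$-th power and $q$ is not have positive natural density. We may keep only those for which $F'_\lambda=\Q_\ell$, where $\ell$ is the prime below $\lambda$, since the others have density zero. At most $[F':\Q]$ primes lie above a given $\ell$, so the primes $\ell$ obtained in this way have positive lower density.

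Fix such a pair $(\lambda,\ell)$, and regard $\alpha$ as an element of $\Z_\ell^\times$. We have $r\mid\ell-1$. For $e=(\ell-1)/r$, the choice of $\lambda$ gives:
$$\alpha^e\equiv q^e\not\equiv1\pmod\ell.$$
Let $\omega\in\Z_\ell^\times$ be the Teichm\"uller lift of this common residue. Both $\alpha^{e\ell^i}$ and $q^{e\ell^i}$ tend to $\omega$ as $i\to\infty$.

Let $\varphi\in G_L$ be a Frobenius element at $x$, and let $y\in V_\ell(A)$ be a nonzero vector with $\varphi y=\alpha y$. Let $\sigma$ be a cluster point of the sequence $(\varphi^{e\ell^i})_{i\geq0}$ in the compact group $G_L$. By continuity, $\sigma y=\omega y$ and $\chi_\ell(\sigma)=\omega$. Since $\omega\not\equiv1\pmod\ell$, the element $\sigma$ is a witness of level $0$.
\end{proof}

The hypothesis is checked by a classical argument on traces (compare \cite{Ogu}).

\begin{lemma}\label{trace}
Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $L$. There are infinitely many primes $\mathfrak p$ of good reduction, with prime residue field $\F_p$, such that:
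\begin{itemize}
\item[(i)] for some Frobenius eigenvalue $\alpha$ at $\mathfrak p$, the number $\alpha^2/p$ is not a root of unity;
\item[(ii)] the reduction of $A$ has a point of order $p$ over $\overline{\F}_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Infinitely many primes $p>4g^2$ split completely in $L(A[2g+1])$. Let $\mathfrak p$ be a prime of good reduction above one of them, and let $a\in\Z$ be the sum of the Frobenius eigenvalues at $\mathfrak p$. Frobenius acts trivially on $A[2g+1]$, so $a\equiv2g\pmod{2g+1}$. In particular $a\neq0$. On the other hand, $|a|\leq2g\sqrt p<p$. Hence $p\nmid a$.

After fixing an embedding $\overline{\Q}\subset\overline{\Q}_p$, some eigenvalue $\alpha$ is therefore a $p$-adic unit. Then $\alpha^2/p$ is not a unit, which proves (i). The $p$-rank of the reduction is the number of unit eigenvalues, which proves (ii).
\end{proof}

\subsection{Clark's conjecture}

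\begin{theorem}\label{main}
Let $A$ be a nonzero abelian variety over a number field $K$, and let $L$ be a finite extension of $K$. There is a set $\Sigma$ of prime numbers, of positive lower density, with the following property. For every $h\geq 1$ and every $n\geq 1$ whose prime factors lie in $\Sigma$, the group $H^1(K,A)$ has a subgroup isomorphic to $(\Z/n\Z)^h$ which injects into $H^1(L^{\nil},A)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of primes $\ell$ for which $G_L$ contains an $\ell$-witness of level $0$. It has positive lower density, by Lemma \ref{trace} and Proposition \ref{wit} applied to $A_L$.

By primary decomposition, we may assume that $n=\ell^k$ with $\ell\in\Sigma$ and $k\geq1$. Let $\Phi$ be given by Theorem \ref{constr} with $c=0$. Suppose that $\Phi(a)$ vanishes over $L^{\nil}$. The corresponding torsor then has a point over a finite nilpotent Galois extension of $L$, and so $a=0$. Thus the composite $(\Z/n\Z)^h\to H^1(K,A)\to H^1(L^{\nil},A)$ is injective.
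\end{proof}

\begin{corollary}
Let $A$ be a nonzero abelian variety over a number field $K$. The classes of the torsors which have an abelian point form a subgroup of infinite index in $H^1(K,A)$. In particular, Clark's conjecture is true.
\end{corollary}

\begin{proof}
This subgroup is the kernel of $H^1(K,A)\to H^1(K^{\ab},A)$. The image of this map is infinite by Theorem \ref{main}, since $K^{\ab}\subseteq K^{\nil}$.
\end{proof}

\begin{corollary}\label{linear}
Let $G$ be a connected algebraic group over a number field $K$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is linear;
\item[(ii)] every $K$-torsor under $G$ has a point over $K^{\ab}$;
\item[(iii)] every $K$-torsor under $G$ has a point over $K^{\nil}$.
\end{itemize}
\end{corollary}

\begin{proof}
The field $K^{\ab}$ has cohomological dimension at most $1$ (\cite{CG}, II.3.3). By Steinberg's theorem, torsors under connected linear groups over such a perfect field are trivial (\cite{CG}, III.2.3). So (i) implies (ii), and clearly (ii) implies (iii).

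Suppose that $G$ is not linear. By the theorems of Chevalley and Rosenlicht \cite{Ros}, it has a nonzero abelian variety $A$ as a quotient, and the identity component $Z$ of its centre maps onto $A$. Let $H$ be the kernel of $Z\to A$. Choose a prime $\ell$ which does not divide the order of the component group of $H$ and for which $G_K$ contains an $\ell$-witness $\sigma$ of level $0$. The group $H(K^s)$ is $\ell$-divisible, so $Z[\ell]\to A[\ell]$ is a surjection of finite Galois modules.

We run the proof of Theorem \ref{constr} with $L=K$, $n=\ell$ and $h=1$, taking $N$ large enough that the points of $Z[\ell]$ are rational over $N$. Every power $\sigma^{\ell^b}$ is again a witness of level $0$, so we may assume that $s$ has order prime to $\ell$. By Maschke's theorem, $\iota$ then lifts to a $G_{K'}$-equivariant map $\iota':\mu_\ell\to Z[\ell]$. The class $\Cor_{K'/K}(\iota'_*\delta(u_1))\in H^1(K,Z[\ell])$ defines a torsor under $G$, which maps to the torsor under $A$ of class $\Phi(1)$. The latter has no point over $K^{\nil}$, so (iii) fails.
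\end{proof}

\begin{theorem}\label{period}
Let $A$ be a nonzero abelian variety over a number field $K$, and let $L$ be a finite extension of $K$. Assume that $L$ has a real place, or that $A$ is an elliptic curve without complex multiplication over $\overline{K}$. Then, for every $n\geq 1$, there is a $K$-torsor under $A$ whose period over $L^{\ab}$ is exactly $n$. If $\dim A=1$, its index over $L^{\ab}$ is also $n$.
\end{theorem}

\begin{proof}
We first check that $G_L$ contains an $\ell$-witness for every prime $\ell$.
\begin{itemize}
\item[$\bullet$] Suppose that $L$ has a real place, and let $\sigma\in G_L$ be a complex conjugation. Then $\chi_\ell(\sigma)=-1$. The involution $\sigma$ changes the sign of the Weil pairing attached to a polarization, so it acts nontrivially on $V_\ell(A)$. Hence it has the eigenvalue $-1$.
\item[$\bullet$] Suppose that $A$ is an elliptic curve without complex multiplication. By Serre's theorem (\cite{Ser68}, IV.2.2), the image of $G_L$ in $\mathrm{GL}_2(\Z_\ell)$ is open. It therefore contains $\mathrm{diag}(1+\ell^c,1)$ for some $c\geq1$. Since the determinant is $\chi_\ell$, any preimage of this matrix is a witness.
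\end{itemize}

Let $\ell^b>1$ be a prime power exactly dividing $n$, and let $c$ be the level of an $\ell$-witness in $G_L$. Apply Theorem \ref{constr} with $h=1$ and $k=b+c$. The case $m=1$ shows that the order of $\Phi(1)$ over $L^{\ab}$ is a power of $\ell$ which is at least $\ell^b$. A suitable multiple of $\Phi(1)$ thus has order exactly $\ell^b$ over $L^{\ab}$. The sum of these classes over the primes $\ell\mid n$ has order $n$ over $L^{\ab}$.

For a genus one curve, the period is the least positive degree of a rational divisor class, and the index is the least positive degree of a rational divisor. Since $\mathrm{Br}(L^{\ab})=0$, every rational divisor class over $L^{\ab}$ contains a rational divisor. Hence the two agree.
\end{proof}

\begin{remark}
Complex conjugation has level $0$ when $\ell$ is odd. If $L$ has a real place, one can therefore take for $\Sigma$ the set of all odd primes in Theorem \ref{main}.
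\end{remark}

\section{Finitely generated fields}

We use Chebotarev's theorem for arithmetic schemes in the following form (\cite{Ser65}, Theorem 7). Let $S'\to S$ be a finite \'etale Galois cover of regular integral schemes of finite type over $\Z$, of dimension at least $1$. Then every element of the Galois group is the Frobenius element of infinitely many closed points of $S'$.

\begin{lemma}\label{fgval}
Every infinite finitely generated field has enough valuations.
\end{lemma}

\begin{proof}
Let $K$ be such a field, and let $A$, $\ell$, $N$ and $s$ be as in Definition \ref{enough}. Choose a regular integral affine scheme $S$ of finite type over $\Z$ with function field $K$. It has dimension at least $1$. After shrinking $S$, we may assume that $\ell$ is invertible on $S$, that $A$ extends to an abelian scheme over $S$, and that the normalization $S'$ of $S$ in $N$ is finite \'etale over $S$.

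Let $x'\in S'$ be a closed point with Frobenius element $s$, and let $x$ be its image in $S$. Since $\mathcal O_{S',x'}$ is regular, the order of vanishing at $x'$ defines a valuation $v:N^\times\to\Z$. The map $\mathcal O_{S,x}\to\mathcal O_{S',x'}$ is faithfully flat and unramified, so $\mathfrak m_{x'}^i\cap\mathcal O_{S,x}=\mathfrak m_x^i$ for all $i$. Hence $v|_K$ is the order of vanishing at $x$, and condition (i) holds.

The stabilizer of $v$ in $\Gal(N/K)$ is that of $x'$, namely $\langle s\rangle$. This group acts faithfully on the residue field of $x'$, which is contained in the residue field of $v$. So condition (ii) holds. Finally, $x$ is the centre of $v|_K$ on $S$, and Chebotarev's theorem provides infinitely many points $x$.
\end{proof}

Recall that an abelian variety in positive characteristic is \emph{supersingular} if all of its Newton slopes equal $1/2$.

\begin{theorem}\label{fg}
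Let $K$ be an infinite finitely generated field, $L/K$ a finite separable extension, and $A$ a nonzero abelian variety over $K$. If $K$ has positive characteristic, assume that $A$ is not supersingular. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Extend $A_L$ to an abelian scheme $\cA$ over a regular integral affine scheme $S$ of finite type over $\Z$ with function field $L$. By Lemma \ref{fgval}, the proof of Theorem \ref{main} applies as soon as some closed point $x\in S$ satisfies the hypothesis of Proposition \ref{wit}.
\begin{itemize}
\item[$\bullet$] In characteristic $0$, choose a closed point of $S\otimes\Q$. Its residue field is a number field $L_0$, and it extends to a morphism $\mathrm{Spec}\,\mathcal O_{L_0}[1/b]\to S$ for some $b\geq1$. Apply Lemma \ref{trace} to the fibre of $\cA$ over $L_0$, with $\mathfrak p\nmid b$. The image $x$ of $\mathfrak p$ has residue field $\F_p$ and has the required property.
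\item[$\bullet$] In characteristic $p$, the supersingular locus of $\cA$ is closed in $S$, by Grothendieck's specialization theorem (\cite{Kat}, Theorem 2.3.1). Its complement contains the generic point, hence also a closed point $x$, with residue field $\F_q$. Some Frobenius eigenvalue $\alpha$ at $x$ has slope different from $1/2$. Then $\alpha^2/q$ is not a $p$-adic unit, so it is not a root of unity.\qedhere
\end{itemize}
\end{proof}

\section{Towards solvable extensions}

For $d\geq1$, let $K^{(d)}$ be the compositum of the finite solvable Galois extensions of $K$ of derived length at most $d$. The tame Galois group of a local field is metabelian, so the residues used above give no information over $K^{(2)}$. Lemma \ref{res}, however, also applies to wild inertia.

\begin{theorem}\label{solv}
Let $A$ be a nonzero abelian variety over a number field $K$, and let $d\geq 1$. There are a finite extension $L/K$ and a $K$-torsor $Y$ under the Weil restriction $R_{L/K}(A_L)$ such that $Y(K^{(d)})=\emptyset$.
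\end{theorem}

The abelian variety $R_{L/K}(A_L)$ is a $K$-form of $A^{[L:K]}$.

\begin{proof}
Choose a prime $\mathfrak p$ of $K$ as in Lemma \ref{trace}, with residue field $\F_p$, and extend the $\mathfrak p$-adic valuation to $K^s$. The $p$-torsion of the abelian scheme extending $A$ is finite and flat, so its points over $\overline{\F}_p$ lift to $K^s$. There is therefore a point $P\in A(K^s)$ of order $p$ with $\red(P)\neq0$.

The wild inertia group $W\subseteq G_K$ is a free pro-$p$ group of infinite rank (\cite{NSW}, Proposition 7.5.1). The same is then true of its open subgroup $W'=W\cap G_{K(P)}$. Every finite $p$-group is a quotient of $W'$, so the $d$-th derived subgroup of $W'$ contains an element $\tau\neq1$. This element fixes both $P$ and $K^{(d)}$.

Choose a finite Galois extension $N/K$ containing $K(P)$ on which $\tau$ acts nontrivially. The image $\bar\tau$ of $\tau$ in $\Gal(N/K)$ has $p$-power order. Let $L$ be its fixed field, so that $P\in A(L)$. The homomorphism
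$$G_L\longrightarrow\Gal(N/L)=\langle\bar\tau\rangle\longrightarrow A(L),\qquad\bar\tau\longmapsto P$$
is a cocycle. Let $X$ be the corresponding $L$-torsor under $A_L$, and let $\xi$ be its class.

The element $\tau$ lies in the inertia group over $L$ and fixes the compositum $LK^{(d)}$. Moreover $(\partial\xi)(\tau)=\red(P)\neq0$. By Lemma \ref{res}, applied over $L$, we have $X(LK^{(d)})=\emptyset$.

Take $Y=R_{L/K}(X)$. Then $Y(K^{(d)})=X(L\otimes_KK^{(d)})$. This set maps to $X(LK^{(d)})$, so it is empty.
\end{proof}

\section{Questions}

\subsection{Number fields}

The first question is raised in \cite{Cla}.

\begin{question}
Does every everywhere locally trivial genus one curve over a number field have an abelian point?
\end{question}

\begin{question}
Let $E$ be an elliptic curve over a number field $K$, with complex multiplication by an imaginary quadratic field $F\subseteq K$. Let $\ell$ be a prime which is inert in $F$. Is there a $K$-torsor under $E$ of period $\ell$ over $K^{\ab}$?
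\end{question}

\begin{remark}
There is no $\ell$-witness in this case. Indeed, $G_K$ acts on $V_\ell(E)$ through a character $\psi$ with values in $(F\otimes\Q_\ell)^\times$, and $\chi_\ell=\psi\bar\psi$. If $\chi_\ell(\sigma)$ equals $\psi(\sigma)$ or $\bar\psi(\sigma)$, then $\psi(\sigma)=1$, and so $\chi_\ell(\sigma)=1$.
\end{remark}

\begin{question}
In Theorem \ref{solv}, can the abelian variety be chosen independently of $d$?
\end{question}

\subsection{Fields of positive characteristic}

\begin{question}
Does every nonzero supersingular abelian variety over a global function field $K$ have a torsor with no point over $K^{\ab}$?
\end{question}

\begin{remark}
Consider a constant elliptic curve whose Frobenius endomorphism is multiplication by an integer. Each $\sigma\in G_K$ acts on its Tate module by a scalar $\lambda$, and $\chi_\ell(\sigma)=\lambda^2$. There is therefore no witness for any $\ell$, and a different obstruction would be needed.
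\end{remark}

\end{document}
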